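\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\kac}{\mathbb{S}^{N-1}(\sqrt N)}
\newcommand{\Fb}{\overline F}

\begin{document}
\title{An elementary proof of the entropy production\\ inequalities for the Kac Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen, Carvalho and Einav proved `almost' Cercignani inequalities for the Kac Walk and for the
Kac--Boltzmann equation. Their proofs rest on a theorem of Villani, obtained with the heat flow on
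the sphere, and, for the limit equation, on a local central limit theorem. We prove the
inequalities using neither. The argument consists of one increasing map of an interval, the fact
that a derivative has mean zero on a circle, and the chain rule for entropy. It also shows that the
Kac--Boltzmann inequality needs no smoothness and no pointwise lower bound, and that the constant
for log-scalable densities can be taken independent of $N$.
\end{abstract}

\medskip
\leftline{\footnotesize\qquad Mathematics subject classification numbers: 82C40, 26D10, 94A17}
\leftline{\footnotesize\qquad Key Words: Kac Walk, Entropy Production, Cercignani Conjecture,
Monotone Transport}

\section{Introduction}

In Kac's model of a gas \cite{K}, the velocities of $N\ge2$ particles form a point of the sphere
$\kac$, which carries the uniform probability measure $\sigma$. A collision applies a rotation
$R_\theta$, through a uniformly chosen angle, to two coordinates $(v,w)$. Each pair collides at
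rate $2W^\gamma/(N-1)$, where
\[
W=1+v^2+w^2,\qquad 0\le\gamma\le1 .
\]
All probability densities $F$ on a sphere are taken with respect to the uniform probability
measure and, as in \cite{CCE}, are symmetric under permutations of the coordinates. With
$(v,w)=(v_1,v_2)$ and $\psi(x,y)=(x-y)\log(x/y)$, the entropy and its production are
\[
H_N(F)=\int F\log F\,d\sigma,\qquad
D_{N,\gamma}(F)=\frac N{4\pi}\int_0^{2\pi}\!\!\int W^\gamma\,\psi(F,F\circ R_\theta)\,d\sigma\,d\theta .
\]

\subsection{The Limit Equation}

As $N\to\infty$, a single particle is described by the Kac--Boltzmann equation
\begin{equation}\label{kb}
\partial_tf(v)=\frac1\pi\int_0^{2\pi}\!\!\int_\R
W^\gamma\big[(f\otimes f)\circ R_\theta-f\otimes f\big](v,w)\,dw\,d\theta ,
\end{equation}
where $f$ is a probability density with $\int v^2f=1$. Solutions are understood in the usual way,
as limits of the solutions with the bounded rates $\min(W,n)^\gamma$. Let $M$ be the standard
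Gaussian density. By the $H$-theorem, $H(f|M)=\int f\log(f/M)$ is dissipated at the rate
\[
D_\gamma(f)=\frac1{4\pi}\int_0^{2\pi}\!\!\int_{\R^2}
W^\gamma\,\psi\big(f\otimes f,(f\otimes f)\circ R_\theta\big)\,dv\,dw\,d\theta .
\]

\subsection{Entropy Production and Cercignani's Conjecture}

Cercignani's conjecture asks for the entropy production to dominate a fixed multiple of the
entropy. In general this fails, both for the Boltzmann equation \cite{BC} and, uniformly in $N$,
for the Kac Walk \cite{E}. For $\gamma=0$ the best constant is $2/(N-1)$. The lower bound is
Villani's \cite{V}, another approach to it is in \cite{CS}, and sharpness was shown recently in
\cite{GWX}. For $\gamma=1$, however, Villani proved
\begin{equation}\label{villani}
D_{N,1}(F)\ge\tfrac13H_N(F).
\end{equation}
He differentiates the entropy production along the heat flow on the sphere, compares the
derivative with the Fisher information, and integrates in time.

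Carlen, Carvalho and Einav \cite{CCE} quote \eqref{villani} and interpolate to reach $\gamma<1$,
in the manner of \cite{TV,V}. They then transfer the result to \eqref{kb} by means of conditioned
tensor products, a local central limit theorem and entropic chaos. We know of no proof of their
theorems that avoids the semigroup argument. For the Boltzmann equation in dimension at least two,
Wang and Li \cite{WL} have recently obtained linear inequalities without smoothness or lower
bounds, by a compactness argument.

\subsection{Main Results}

\begin{definition}[\cite{CCE}]
A density $F$ on $\kac$ is \emph{log-scalable} with constant $C_F$ if $|\log F|\le C_FN$. It has
the \emph{log-power property} of order $\beta>0$ with constant $C_F$ if
\[
\frac1{2\pi}\int_0^{2\pi}\!\!\int|F-F\circ R_\theta|\,
\Big|\log\frac F{F\circ R_\theta}\Big|^{1+\beta}d\sigma\,d\theta\le C_F^{1+\beta}.
\]
\end{definition}

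We write $M_{2k}$ and $M_{exp}$ for the means of $|v|^{2k}$ and $e^{a|v|^\mu}$ under $F$ or $f$,
where $a,\mu>0$. Any upper bounds for them, such as suprema over $N$, may be used instead. Put
\[
c=\frac a{2^{1+\mu}},\qquad B_q=2\pa{\frac{2q}{c\mu e}}^{2q/\mu}e^{a/2^{\mu/2}}M_{exp}.
\]
We exclude the trivial case of zero entropy. The first theorem comprises Theorems 1.4 and 1.5 of
\cite{CCE}.

\begin{theorem}\label{thm:sphere}
Let $F$ be a symmetric density on $\kac$. Assume that $F$ is log-scalable, and set $q=1$,
$A=2C_FN$; or that $F$ has the log-power property of order $\beta$, and set $q=1+1/\beta$,
$A=2^{-1/(1+\beta)}C_F$.
\begin{enumerate}[(i)]
\item If $k>q$ and $\epsilon=(1-\gamma)q/(k-q)$, then
\[
\frac{D_{N,\gamma}(F)}N\ge
\frac1{A^\epsilon\big[3^{k-1}(1+2M_{2k})\big]^{\epsilon/q}}\pa{\frac{H_N(F)}{3N}}^{1+\epsilon}.
\]
\item For all $a,\mu>0$,
\[
\frac{D_{N,\gamma}(F)}N\ge\frac{H_N(F)}{6N}
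\left[\frac1c\log\pa{B_q\Big(\frac{6AN}{H_N(F)}\Big)^q}\right]^{-2(1-\gamma)/\mu}.
\]
\end{enumerate}
\end{theorem}

The second is Theorem 1.6 of \cite{CCE}, with fewer hypotheses and a better exponent in (i).

\begin{theorem}\label{thm:kb}
Let $f$ be a probability density on $\R$ with $\int v^2f=1$ and $H=H(f|M)<\infty$, and let
$H_*\ge\max(1,H)$.
\begin{enumerate}[(i)]
\item If $k>1$ and $M_{2k}<\infty$, then
$\displaystyle D_\gamma(f)\ge\frac H{24}\pa{\frac H{14H_*(1+2M_{2k})}}^{(1-\gamma)/(k-1)}$.
\item If $M_{exp}<\infty$, then
$\displaystyle D_\gamma(f)\ge\frac H8\left[\frac1c\log\frac{14H_*B_1}H\right]^{-2(1-\gamma)/\mu}$.
\end{enumerate}
Along the solution of \eqref{kb} starting from $f$, the constants in (i) can be taken independent
of time. Hence $H(f(t)|M)=O(t^{-(k-1)/(1-\gamma)})$ for $\gamma<1$.
\end{theorem}

In \cite{CCE} it is assumed in addition that $f\ge Ce^{-v^2}$ and $I(f)=\int(f')^2/f<\infty$. Then
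$\|f\|_\infty\le I(f)^{1/2}$, so $H\le\frac12\log(2\pi eI(f))$, which provides $H_*$. The ratio in
parentheses in (i) is less than $1$, so its exponent may be raised to the value
$\frac{(1-\gamma)(1+\beta)}{k\beta-(1+\beta)}$ that appears there.

\begin{remark}\label{rem:misprints}
Our bounds equal or improve those proved in \cite{CCE}. The statements in the arXiv version of
that paper differ from what its proofs give by a few misprints, which we do not reproduce. In
Theorem 1.5(i), $\epsilon$ is printed for $1+\epsilon$, and the constant lacks a factor
$(1+\epsilon)^{-1-\epsilon}$, without which the lower bound would diverge as $k\downarrow q$. In
Theorem 1.5(ii) the factor $1/6$ is omitted. In Theorem 1.6 the power $2(1-\gamma)/\mu$ is printed
as $(1-\gamma)/\mu$, which is false by Remark \ref{rem:example}.
\end{remark}

The new step is to test the collision entropy against an exact derivative on each collision
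circle, built from a monotone map. The entropy of one velocity then appears multiplied by the
energy of its partner, and on the sphere symmetry removes this factor at no cost. Deriving an
entropy inequality from a Jacobian equation and an integration by parts is the method of Talagrand
\cite{T} and Cordero-Erausquin \cite{CE}. Related uses of monotone maps are Rioul's proof of the
entropy power inequality \cite{R} and the analysis of Gibbs samplers in \cite{ALZ}. The expression
$w^2s'-vs$ below is Stein's operator for the circle.

\subsection{Organization of the Paper}

Section \ref{sec:linear} proves \eqref{villani} from scratch. Section \ref{sec:sphere} deduces
Theorem \ref{thm:sphere} by a condensed form of the interpolation in \cite{CCE}. Section
\ref{sec:kb} inserts a cutoff into the argument of Section \ref{sec:linear} to prove Theorem
\ref{thm:kb}, and ends with a by-product for the Kac Walk.

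\section{The Linear Inequality via a Monotone Map}\label{sec:linear}

Let $\kappa(x,y)=x\log(x/y)-x+y\ge0$. Given a pair of coordinates $(v,w)$, put
\[
\Fb=\frac1{2\pi}\int_0^{2\pi}F\circ R_\theta\,d\theta,\qquad K=\kappa(F,\Fb).
\]
We have $\psi(x,y)=\kappa(x,y)+\kappa(y,x)$, and $\kappa$ is convex in $y$. Thus, for any
function $U\ge0$ of $W$, rotation invariance and Jensen's inequality give
\begin{equation}\label{jensen}
\int UK\le\frac1{4\pi}\int_0^{2\pi}\!\!\int U\,\psi(F,F\circ R_\theta)\,d\theta .
\end{equation}
We shall bound $K$ from below using only $\kappa(F,z\Fb)\ge0$, that is,
\begin{equation}\label{test}
K\ge F\log z-\Fb\,(z-1)\qquad(z>0).
\end{equation}
The values of $z$ come from the following map.

\begin{lemma}\label{lem:map}
Let $m$ be a smooth, positive, log-concave probability density on an open interval $J$, and let
$\tau>0$ be a function such that
\begin{equation}\label{hyp}
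\tau(v)\log\frac{m(u)}{m(v)}\le\frac{v^2-u^2}2\qquad(u,v\in J).
\end{equation}
If $h\ge0$ and $\int hm=1$, there are a locally absolutely continuous function $s$ and a function
$\ell$ on $J$ such that, almost everywhere,
\begin{equation}\label{map}
1+s'=\frac{1+h}2\,e^{\ell},\qquad vs+\frac{s^2}2\le\tau\ell\le\tau\log2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ and $\Psi$ be the distribution functions of $m$ and $hm$. Set
\[
T=\Phi^{-1}\circ\frac{\Phi+\Psi}2,\qquad s(v)=T(v)-v,\qquad \ell=\log\frac m{m\circ T}.
\]
Differentiating $\Phi\circ T$ gives the identity, and \eqref{hyp} with $u=T(v)$ gives the first
inequality. The positive function $m\circ\Phi^{-1}$ is concave, since its derivative
$(\log m)'\circ\Phi^{-1}$ is nonincreasing (a familiar fact; see \cite{B}). Its value at the
midpoint $(\Phi+\Psi)/2$ is therefore at least half its value at $\Phi$. This says that
$\ell\le\log2$.
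\end{proof}

\begin{prop}\label{prop:one}
Let $F$ be a symmetric density on the sphere of radius $\rho$ in $\R^n$, $n\ge3$. Let $v,w$ be two
of the coordinates, let $h(v)$ be the average of $F$ at fixed $v$, and let
$\tau(v)=(\rho^2-v^2)/(n-1)$. Then
\[
\int w^2F\log h\,d\sigma\le2\int(\tau+v^2+w^2)K\,d\sigma .
\]
\end{prop}

\begin{proof}
Since $\tau$ is the mean square of the coordinates other than $v$, symmetry gives
\begin{equation}\label{swap}
\int w^2\varphi(v)F=\int\tau(v)\varphi(v)F\qquad\text{for every }\varphi\ge0 .
\end{equation}
Under the probability measure $n\rho^{-2}\tau\,d\sigma$, the variable $v$ has the log-concave
density $m\propto\tau^{(n-1)/2}$ on $(-\rho,\rho)$. This satisfies \eqref{hyp} because
$\log x\le x-1$. Also $\int hm=n\rho^{-2}\int w^2F=1$, by \eqref{swap} and symmetry. Take $s(v)$
and $\ell(v)$ from Lemma \ref{lem:map}. As $vs+s^2/2\ge-v^2/2$, it follows from \eqref{map} and
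\eqref{swap} that
\begin{equation}\label{Z}
Z=w^2\ell-vs-\frac{s^2}2\qquad\text{satisfies}\qquad\int F|Z|<\infty,\quad\int FZ\ge0 .
\end{equation}

Apply \eqref{test} first with $z=1+s'$, and then with $z=1-y$, where $y=vs/(\tau+v^2)$:
\begin{align}
w^2K&\ge Fw^2\Big(\log\frac{1+h}2+\ell\Big)-\Fb\,w^2s',\label{first}\\
(\tau+v^2)K&\ge-F\Big(vs+\frac{s^2}2\Big)+\Fb\,vs .\label{second}
\end{align}
To justify \eqref{second}, note that $vs<\tau$ by \eqref{map}. Hence $1-ty>v^2/(\tau+v^2)$ for
$0\le t\le1$, and
\[
-\log(1-y)=y+\int_0^1\frac{ty^2}{1-ty}\,dt\le\frac{vs+s^2/2}{\tau+v^2}.
\]

On a collision circle $(v,w)=(r\cos\theta,r\sin\theta)$ with $r<\rho$, the function $\Fb$ is
constant, and
\[
vs(v)-w^2s'(v)=\frac d{d\theta}\big[w\,s(v)\big]
\]
has mean zero. Almost every point lies on such a circle. Add \eqref{first} and \eqref{second}, and
integrate, first along the circles. The terms containing $\Fb$ vanish, leaving
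\[
\int(\tau+v^2+w^2)K\ge\int w^2F\log\frac{1+h}2+\int FZ .
\]
The claim follows from \eqref{Z} and $(1+h)/2\ge\sqrt h$.
\end{proof}

By \eqref{jensen}, the next statement contains \eqref{villani}.

\begin{theorem}\label{thm:linear}
Every symmetric density on $\kac$ satisfies $H_N(F)\le3N\int WK\,d\sigma$.
\end{theorem}

\begin{proof}
Let $F_j$ be the average of $F$ at fixed $v_1,\dots,v_j$, with $F_0=1$. Since $F\log F$ is
symmetric and $\sum v_i^2=N$,
\begin{equation}\label{chain}
H_N(F)=\int v_N^2F\log F
=\sum_{j=1}^{N-2}\int v_N^2F\log\frac{F_j}{F_{j-1}}+\int v_N^2F\log\frac F{F_{N-2}} .
\end{equation}
Each integrand has an integrable negative part, because $\log x\ge-1/x$, so this is valid even if
$H_N(F)=\infty$. By symmetry, $\int v_i^2K$ takes one value $Q$ when $v_i$ belongs to the pair
defining $K$, and one value $P$ when it does not (put $P=0$ if $N=2$). Moreover
$(N-2)P\le N\int K$.

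For the $j$th term, freeze $v_1,\dots,v_{j-1}$ and apply Proposition \ref{prop:one} to
$F/F_{j-1}$, with $(v,w)=(v_j,v_N)$. Here $h=F_j/F_{j-1}$, and $\tau$ is the mean of
$v_{j+1}^2,\dots,v_N^2$. Multiplying by $F_{j-1}$ and integrating, we bound the term by
$2\int(\tau+v^2+w^2)K\le2(P+3Q)$.

In the last term, $F_{N-2}=\Fb$ for the pair $(v,w)=(v_{N-1},v_N)$. By symmetry the term equals
$\frac12\int(v^2+w^2)F\log(F/\Fb)=\frac12\int(v^2+w^2)K=Q$. Altogether,
\[
H_N(F)\le2(N-2)P+6NQ\le2N\int K+3N\int(v^2+w^2)K\le3N\int WK .\qedhere
\]
\end{proof}

\section{Functional Inequalities on the Sphere}\label{sec:sphere}

We first express the moment bounds in terms of $W$:
\begin{equation}\label{moments}
\int W^kF\le3^{k-1}(1+2M_{2k}),\qquad\int W^qe^{cW^{\mu/2}}F\le B_q .
\end{equation}
The first follows from convexity. For the second, use
$W^qe^{-cW^{\mu/2}}\le(2q/(c\mu e))^{2q/\mu}$, and note that $W\le\max(2,4v^2,4w^2)$ implies
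$e^{2cW^{\mu/2}}\le e^{a/2^{\mu/2}}(e^{a|v|^\mu}+e^{a|w|^\mu})$.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Put $E_p=\int W^pK$. Then $E_\gamma\le D_{N,\gamma}(F)/N$ by \eqref{jensen}, and
$E_1\ge H_N(F)/(3N)$ by Theorem \ref{thm:linear}. Under either hypothesis, every function $U\ge0$
of $W$ satisfies
\begin{equation}\label{tail}
\int UK\le A\pa{\int U^qF}^{1/q}.
\end{equation}
To see this, bound the logarithm on the right of \eqref{jensen} by $2C_FN$ in the first case, and
apply H\"older's inequality with exponents $1+\beta$ and $q$ in the second. Then use
$|F-F\circ R_\theta|\le F+F\circ R_\theta$.

$(i)$ Since $1+\epsilon=\gamma+\epsilon k/q$, H\"older's inequality gives
$E_1^{1+\epsilon}\le E_\gamma E_{k/q}^\epsilon$. By \eqref{tail} and \eqref{moments},
$E_{k/q}\le A[3^{k-1}(1+2M_{2k})]^{1/q}$, and the claim follows.

$(ii)$ Split $E_1$ at $W=\lambda$. By \eqref{tail} and \eqref{moments},
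\[
\frac{H_N(F)}{3N}\le E_1\le\lambda^{1-\gamma}E_\gamma+A\big(B_qe^{-c\lambda^{\mu/2}}\big)^{1/q}.
\]
Choose $\lambda>0$ so that the last term equals $H_N(F)/(6N)$. This is possible because the same
two bounds give $E_1\le AB_q^{1/q}$.
\end{proof}

\section{A Direct Approach to the Kac--Boltzmann Equation}\label{sec:kb}

The proof of Proposition \ref{prop:one} also works in the plane with Lebesgue measure, for
\begin{equation}\label{plane}
F=f\otimes f,\qquad m=M,\qquad\tau=1,\qquad h=f/M .
\end{equation}
Indeed, \eqref{hyp} is then an equality, and \eqref{swap} holds because $\int w^2f=1$. So no limit
$N\to\infty$ is needed. The bounds \eqref{jensen} and \eqref{moments} are unchanged. To dispense
with \eqref{tail}, we damp the test function on large circles.

\begin{lemma}\label{lem:cut}
For $\lambda>0$ let $\omega=\min(w^2,\lambda)$, $\chi=\min(1,\lambda/W)$ and
$\delta=\int(W-\lambda)_+F$. In the setting of Proposition \ref{prop:one}, or of \eqref{plane},
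\[
\int\omega F\log h\le2\int\big(\omega+\chi(\tau+v^2)\big)K+6\delta .
\]
\end{lemma}

\begin{proof}
The number $t=\chi w^2/\omega$ lies in $[\chi,1]$, so $z=1+ts'\ge\chi(1+s')$. With this $z$,
\eqref{test} gives
\[
\omega K\ge F\omega\Big(\log\frac{1+h}2+\ell+\log\chi\Big)-\chi\Fb\,w^2s' .
\]
Add $\chi$ times \eqref{second}. Since $\chi$ is constant on circles, the terms containing $\Fb$
again have mean zero. The coefficient of $F$ is
\[
\omega\log\frac{1+h}2+Z+\omega\log\chi-(w^2-\lambda)_+\,\ell+(1-\chi)\Big(vs+\frac{s^2}2\Big).
\]
Each of the last three terms is at least $-(W-\lambda)_+$. This follows, respectively, from
$\lambda\log(W/\lambda)\le W-\lambda$, from $\ell\le1$, and from $vs+s^2/2\ge-W$. Integrate and
conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kb}]
In the setting \eqref{plane} we have $\int\omega F\log h=H\int\omega f\ge(1-\delta)H$. Also
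$\omega+\chi(1+v^2)\le2\min(W,\lambda)\le2\lambda^{1-\gamma}W^\gamma$. Lemma \ref{lem:cut} and
\eqref{jensen} therefore give
\[
(1-\delta)H\le4\lambda^{1-\gamma}D_\gamma(f)+6\delta .
\]
Thus $D_\gamma(f)\ge H/(8\lambda^{1-\gamma})$ whenever $\delta\le H/(14H_*)$. By \eqref{moments},
\[
\delta\le(3/\lambda)^{k-1}(1+2M_{2k})\qquad\text{and}\qquad\delta\le B_1e^{-c\lambda^{\mu/2}} .
\]
Setting these bounds equal to $H/(14H_*)$ gives $(i)$ and $(ii)$.

Along a solution $H$ decreases, so one $H_*$ serves for all times. The uniform bound on $M_{2k}$
is classical \cite{D}, and we recall the argument. For the rate $b(v,w)=\min(W,n)^\gamma$,
\[
\frac d{dt}M_{2k}=\int b\,G\,f\otimes f,\qquad G=2c_k(v^2+w^2)^k-|v|^{2k}-|w|^{2k},
\]
where $c_k<1/2$ is the mean of $|\cos\theta|^{2k}$. Since $G$ is continuous, homogeneous and
negative on the axes, $G\le-\alpha|v|^{2k}+C|v|^{2k-2}w^2\mathbf 1_{|w|\le C|v|}$ for some
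$\alpha,C>0$. Moreover $b\ge b(v,0)\ge1$ everywhere, and $b\le(1+C^2)\,b(v,0)$ where
$|w|\le C|v|$. Integrating in $w$, we obtain
\begin{equation}\label{povzner}
\frac d{dt}M_{2k}\le\int b(v,0)\big(C'|v|^{2k-2}-\alpha|v|^{2k}\big)f\,dv
\le C''-\frac\alpha2M_{2k},
\end{equation}
with constants depending only on $k$. So $M_{2k}\le\max(M_{2k}(0),2C''/\alpha)$, and this persists
as $n\to\infty$. The decay rate now follows by integrating $(i)$ in the $H$-theorem.
\end{proof}

\begin{remark}\label{rem:example}
The power of the logarithm in $(ii)$ cannot be halved, even under the hypotheses of \cite{CCE}.
Take $\gamma=0$, $a=1$, $\mu=2/5$ and $R\to\infty$. Let $f$ be a mixture of two centred Gaussians:
one has variance $R^2$ and weight $p=e^{-\sqrt R}$, and the other is chosen so that
$\int v^2f=1$. Then $I(f)$ is bounded and $f\ge Ce^{-v^2}$ uniformly. Also $M_{exp}$ is bounded,
because $|Rx|^{2/5}\le x^2/5+\sqrt R$. Only the mixed terms of $f\otimes f$ change under rotation,
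and $|\log(f\otimes f)|\le C\sqrt R+W/R^2$, so $D_0(f)\le Cp\sqrt R$. On the other hand
$H\asymp pR^2$, by convexity and by integrating $\kappa(f,M)$ over $[R,2R]$. Hence
$D_0(f)\le CH|\log H|^{-3}$, which rules out a lower bound of order $H|\log H|^{-5/2}$.
\end{remark}

We close with a by-product. For log-scalable densities the constant in Theorem \ref{thm:sphere},
like that in \cite{CCE}, deteriorates with $N$. Lemma \ref{lem:cut} removes this dependence.

\begin{theorem}\label{thm:uniform}
Let $F\le e^{C_FN}$ be a symmetric density on $\kac$. If $k>1$ and $\epsilon=(1-\gamma)/(k-1)$,
then
\[
\frac{D_{N,\gamma}(F)}N\ge\frac1{60\,\big[2(C_F+6)(1+2M_{2k})\big]^\epsilon}
\pa{\frac{H_N(F)}N}^{1+\epsilon}.
\]
\end{theorem}

\begin{proof}
Let $w=v_N$ and $E=\int\min(W,\lambda)K$. The upper bound on $F$ gives
$H_N(F)\le\int\omega F\log F+C_FN\delta$. Expand this integral as in \eqref{chain}. We have
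$\int\chi v_i^2K\le E$ if $v_i$ is in the pair, and
$\int\chi v_i^2K\le\frac N{N-2}\int\chi K\le3E$ otherwise. So Lemma \ref{lem:cut} bounds each of
the first $N-2$ terms by $10E+6\delta$. Since $\int w^2F=\int w^2\Fb$, the last term is
$\int\omega K+\int(w^2-\omega)(\Fb-F)\le E+\delta$. Hence
\[
\frac{H_N(F)}N\le10\lambda^{1-\gamma}\frac{D_{N,\gamma}(F)}N+(C_F+6)(3/\lambda)^{k-1}(1+2M_{2k}).
\]
Choose $\lambda$ so that the last term is half the left side.
\end{proof}

The Kac Walk preserves upper bounds on $F$. It also satisfies \eqref{povzner}, by \eqref{swap} with
$\tau\le2$. For $\gamma<1$, it follows that $H_N(F(t))/N\le Ct^{-(k-1)/(1-\gamma)}$, where $C$
depends on $k$, $\gamma$ and the initial $C_F$ and $M_{2k}$, but not on $N$.

\begin{thebibliography}{99}

\bibitem{ALZ} F. Ascolani, H. Lavenant and G. Zanella, \emph{Entropy contraction of the Gibbs
sampler under log-concavity}, arXiv:2410.00858.

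\bibitem{B} S. Bobkov, \emph{Extremal properties of half-spaces for log-concave distributions},
Ann. Probab. \textbf{24} (1996), 35--48.

\bibitem{BC} A. V. Bobylev and C. Cercignani, \emph{On the rate of entropy production for the
Boltzmann equation}, J. Stat. Phys. \textbf{94} (1999), 603--618.

\bibitem{CS} P. Caputo and J. Salez, \emph{Entropy factorization via curvature}, arXiv:2407.13457.

\bibitem{CCE} E. A. Carlen, M. C. Carvalho and A. Einav, \emph{Entropy production inequalities for
the Kac Walk}, Kinet. Relat. Models \textbf{11} (2018), 219--238; arXiv:1608.00223.

\bibitem{CE} D. Cordero-Erausquin, \emph{Some applications of mass transport to Gaussian-type
inequalities}, Arch. Ration. Mech. Anal. \textbf{161} (2002), 257--269.

\bibitem{D} L. Desvillettes, \emph{Some applications of the method of moments for the homogeneous
Boltzmann and Kac equations}, Arch. Ration. Mech. Anal. \textbf{123} (1993), 387--404.

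\bibitem{E} A. Einav, \emph{On Villani's conjecture concerning entropy production for the Kac
master equation}, Kinet. Relat. Models \textbf{4} (2011), 479--497.

\bibitem{GWX} F. Gao, S. Wang and X. Xia, \emph{Villani's conjecture for Kac's walk},
arXiv:2609.22675.

\bibitem{K} M. Kac, \emph{Foundations of kinetic theory}, Proc. Third Berkeley Symp. Math. Statist.
Probab., vol. III (1956), 171--197.

\bibitem{R} O. Rioul, \emph{Yet another proof of the entropy power inequality}, arXiv:1606.05969.

\bibitem{T} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures},
Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\bibitem{TV} G. Toscani and C. Villani, \emph{Sharp entropy dissipation bounds and explicit rate of
trend to equilibrium for the spatially homogeneous Boltzmann equation}, Comm. Math. Phys.
\textbf{203} (1999), 667--706.

\bibitem{V} C. Villani, \emph{Cercignani's conjecture is sometimes true and always almost true},
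Comm. Math. Phys. \textbf{234} (2003), 455--490.

\bibitem{WL} Q. Wang and Z. Li, \emph{The strong Cercignani inequality for the Boltzmann equation
with and without exponential moments}, arXiv:2612.30248.

\end{thebibliography}
\end{document}
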